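\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{{\bf E}}
\newcommand{\D}{{\cal D}}
\newcommand{\e}{\epsilon}
\newcommand{\Sens}{{\rm Sens}}
\newcommand{\price}{{\rm price}}

\begin{document}
\title{Almost Tight Bounds for Distribution-Free Testing of\\ Decision Trees and Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a distribution-free tester for size-$s$ Decision Tree that makes $\tilde O(s/\e)$ queries, and we prove a matching lower bound of $\tilde\Omega(s/\e)$. The previous upper bound, due to Bshouty, was $\tilde O(s^2/\e)$. The tester applies to every subclass that is closed under variable permutations and zero projections, such as Length-$k$ Decision List.

For size-$s$ Branching Program we prove that $\tilde\Omega(s^2)$ queries are necessary for constant $\e$, which matches Bshouty's upper bound. Thus the extra factor $k$ in his distribution-free tester for subclasses of $k$-Junta can be removed for decision trees, and cannot be removed in general.
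\end{abstract}

\section{Introduction}

Diakonikolas et al.~\cite{DLM} showed that many classes of Boolean functions with short representations can be tested with a number of queries that does not depend on the number $n$ of variables. Their testers, and the improved ones of Chakraborty et al.~\cite{CGM}, measure distance under the uniform distribution. In the {\it distribution-free} model~\cite{GGR}, distance is measured under an unknown distribution from which the tester can draw examples.

Bshouty~\cite{Bsh} extended the approach to this model. Let $C$ be a class of $k$-juntas that is closed under variable and zero projections, and let $C_k$ consist of its members that depend only on $x_1,\ldots,x_k$. His main theorem gives testers for $C$ that make
$$\tilde O\left(\frac{k+\log|C_k|}{\e}\right)\qquad\mbox{and}\qquad \tilde O\left(\frac{k\log (2|C_k|)}{\e}\right)$$
queries in the uniform and the distribution-free model, respectively. The product arises because the tester spends about $k$ queries on each example to find the values of the relevant variables. For decision trees and branching programs of size $s$, the two bounds are $\tilde O(s/\e)$ and $\tilde O(s^2/\e)$.

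As far as we know, the distribution-free bound has not been improved for these classes. The same product appears in the relative-error testers of Chen et al.~\cite{CPPS}. The recent improvements of Bshouty and Haddad~\cite{BH} concern the uniform distribution.

\subsection{Results}

Our main result, Theorem~\ref{main}, is a distribution-free tester with $\tilde O(s/\e)$ queries for subclasses of size-$s$ Decision Tree. Theorem~\ref{treeLB} shows that, for the whole class and $\e\ge 2^{-\Omega(s)}$, this is optimal in both parameters up to logarithmic factors.

One would like to replace the product by the sum for every class $C$. Theorem~\ref{bpLB} shows that this is impossible. The class size-$s$ Branching Program has $k\le s$ and $\log|C_k|=O(s\log s)$, and it requires $\Omega(s^2/\log^4 s)$ queries. Table~\ref{tab} lists the results.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
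\hline
{\bf Class}&{\bf Upper bound in~\cite{Bsh}}&{\bf New upper bound}&{\bf New lower bound}\\
\hline\hline
size-$s$ Decision Tree&$\tilde O(s^2/\e)$&$\tilde O(s/\e)$&$\tilde\Omega(s/\e)$\\ \hline
Length-$k$ Decision List&$\tilde O(k^2/\e)$&$\tilde O(k/\e)$&\\ \hline
$s$-Term Monotone $r$-DNF&$\tilde O(rs^2/\e)$&$\tilde O(rs/\e)$&\\ \hline
size-$s$ Branching Program&$\tilde O(s^2/\e)$&&$\tilde\Omega(s^2)$\\ \hline
\end{tabular}
\caption{Query complexity of adaptive two-sided distribution-free testers. The tilde hides polylogarithmic factors.}
\label{tab}
\end{table}

Our bounds concern queries only. The tester of Theorem~\ref{main} uses exhaustive search, whereas the tester for decision lists in~\cite{Bsh} runs in polynomial time, and our power of the logarithm is large. For branching programs we settle the case of constant $\e$ and leave the joint dependence on $s$ and $\e$ open.

\subsection{Notations}

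Addition of bits and strings is over $F_2$, and $e_j$ is the $j$th unit vector. The string $u[B\gets z]$ is equal to $z$ on the coordinates in $B$ and to $u$ elsewhere. The {\it sensitive set} of $g$ at $a$ is
$$\Sens_g(a)=\{j\ :\ g(a+e_j)\ne g(a)\}.$$
The size of a decision tree is its number of leaves, and the size of a branching program is its number of nodes. We assume that no variable occurs twice on a path of a tree. We denote by $\pi_T(x)$ the set of coordinates that the tree $T$ reads on input $x$. Thus $\Sens_T(x)\subseteq\pi_T(x)$. We identify a leaf with the subcube of inputs that reach it.

All our classes are closed under permuting the variables and under {\it zero projection}, that is, substituting $0$ for a variable.

\subsection{The Model}

A distribution-free {\it $\e$-tester} for $C$ can query $f:\{0,1\}^n\to\{0,1\}$ and can draw examples from an unknown distribution $\D$. Both operations count as queries. It must accept with probability at least $2/3$ if $f\in C$. It must reject with probability at least $2/3$ if $\Pr_\D[f\ne g]\ge\e$ for all $g\in C$.

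We also use {\it learning from hidden examples}. Here the target is $F\in C_k$, and there is an unknown distribution $\D'$ on $\{0,1\}^k$. At the cost of one query each, the learner can
\begin{itemize}
\item draw an example $u$ from $\D'$, without seeing it;
\item read one coordinate of a drawn example;
\item obtain $F(v)$ at a point $v$ {\it derived} from $u$. This means that, for each $j$, the learner chooses $v_j$ to be one of $0$, $1$, $u_j$ and $u_j+1$.
\end{itemize}
A point is {\it explicit} if the learner knows all its coordinates. Queries at explicit points are a special case of the last operation. A function $M$ is {\it $\eta$-proper} if there is a distribution on $g\in C_k$ such that $\Pr_g[g(x)\ne M(x)]\le\eta$ for every $x$. A {\it counterexample} to $M$ is a point where $M\ne F$.

\section{Overview of the Tester}

\subsection{The Main Steps}

The first stages of Bshouty's tester reduce testing to learning from hidden examples. We learn by halving: the hypothesis $M$ is the majority of the trees that have not been ruled out. This takes $\tilde O(s)$ counterexamples, each found among about $1/\e$ examples. We can therefore afford only polylogarithmically many queries per example, although a path in the tree may have length close to $s$.

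We use $F$ itself to examine many coordinates at once. If we have verified that $G\subseteq\Sens_F(a)$, then a few queries near $a$ tell us whether a hidden example has prescribed values on all of $G$. We call $G$ a {\it probe}. If every sensitive set of $M$ is covered by few probes, then we can evaluate $M$ on hidden examples cheaply (Section~\ref{secEval}). We can then turn a hidden counterexample into an explicit one, at a cost proportional to the information gained about the target (Section~\ref{secExp}).

The main difficulty is to pay for the probes. Verifying $G$ costs $|G|$ queries, and $M$ changes $\tilde O(s)$ times. In Section~\ref{secBuy} we choose probes so that a purchase of size about $2^h$ can be charged to one of $O(s/2^h)$ nodes of the unknown tree. Each node is charged polylogarithmically many times, so the total cost is $\tilde O(s)$.

\subsection{Earlier Techniques that We Use}

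The reduction in Section~\ref{secPrep} is Bshouty's~\cite{Bsh}, except that it does not decode the learner's examples. Halving is due to~\cite{Ang,Lit}; see~\cite{BCGKT} for its combination with membership queries that split the candidates. Probes use isolation by subsampling, as in~\cite{VV}, and the weights in Section~\ref{secBuy} are a form of iterative reweighting~\cite{Cla}. The lower bound for trees follows the reductions from support size in~\cite{BFH,CP}. The lower bound for branching programs uses the communication method of Blais, Brody and Matulef~\cite{BBM} and the discrepancy of inner product~\cite{CG}.

\section{Preparing the Target}\label{secPrep}

\subsection{Preliminaries}

Literals can be tested under the uniform distribution, for constant distance, with $O(1)$ queries~\cite{PRS}. We also need two other known results. The first is due to Chattopadhyay et al.

\begin{lemma}[\cite{CDMRS}]\label{derand}
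Let $M:\{0,1\}^k\to\{0,1\}$. Suppose that some distribution on decision trees of size at most $s$ computes $M$ with error at most $1/3$ on every input. Then $M$ has a decision tree of size at most $2^\sigma$, where $\sigma=(\log (sk))^{O(1)}$.
\end{lemma}

The second is due to Wu and Yang, and is stated in this form in~\cite{BFH}.

\begin{lemma}[\cite{WY}]\label{support}
Consider distributions on $[N]$ whose nonzero probabilities are at least $1/N$. Distinguishing support size at most $N/12$ from support size at least $11N/12$, with probability $2/3$, requires $\Omega(N/\log N)$ samples.
\end{lemma}

\subsection{From Testing to Hidden Examples}

\begin{lemma}\label{reduce}
Let $C\subseteq\kappa$-Junta. Suppose that for every $k\le\kappa$ there is a learner from hidden examples with the following guarantee. For every $F\in C_k$ and every $\D'$, with probability at least $0.9$, it makes at most $q$ queries and outputs an $(\e/3)$-proper $M$ with $\Pr_{\D'}[M\ne F]\le\e/100$. Then $C$ has a distribution-free $\e$-tester that makes $q+\tilde O(\kappa/\e)$ queries.
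\end{lemma}

\begin{proof}
The tester has four steps.
\begin{enumerate}
\item Partition $[n]$ at random into $50\kappa^2$ blocks, and set $X=\emptyset$. Repeatedly draw $u$ and compare $f(u)$ with $f(u[\overline X\gets0])$. If they differ, a binary search over the blocks finds a new block $X_i$ and a string $v^{(i)}$ such that $g_i(x)=f(v^{(i)}[X_i\gets x])$ is not constant. Add $X_i$ to $X$. Reject if more than $\kappa$ blocks are found. Stop after $\lceil(100/\e)\ln(100(\kappa+1))\rceil$ consecutive agreements. Let $X_1,\ldots,X_k$ be the blocks found.
\item Test that each $g_i$ is a literal, with distance $1/10$ and error $1/(100\kappa)$.
\item Run the learner, drawing its examples $u$ from $\D$. Answer a reading of coordinate $i$ by $g_i(u)+g_i(0)$. To answer a derived query, set each block $X_i$ to all zeros, all ones, $u_{X_i}$ or its complement, as requested, set the other coordinates to $0$, and query $f$. Reject unless the learner outputs an $(\e/3)$-proper $M$ within $q$ queries.
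\item Draw $\lceil4/\e\rceil$ examples $u$. For each of them and each $i$, let $\hat u_i$ be the majority of $g_i(u+z)+g_i(z)$ over $O(\log(\kappa/\e))$ uniform strings $z$. Accept if and only if $M(\hat u)=f(u)$ for all these examples.
\end{enumerate}
The query bound is immediate.

Let $f\in C$. With probability at least $0.99$, no block contains two relevant variables. Then each $g_i$ is a literal of the unique relevant variable $x_{\tau(i)}$ in $X_i$. Write $x_\tau=(x_{\tau(1)},\ldots,x_{\tau(k)})$. We have $f(x[\overline X\gets0])=F(x_\tau)$ for some $F\in C_k$, step~3 is an exact simulation, and $\hat u=u_\tau$. With probability at least $0.99$, step~1 ends with $\Pr_\D[f(u)\ne F(u_\tau)]\le\e/100$. So the tester rejects with probability at most $0.03+0.1+(5/\e)(2\e/100)<1/3$.

Let $f$ be $\e$-far from $C$. If some $g_i$ is $(1/10)$-far from every literal, step~2 rejects with probability at least $0.99$. Otherwise each $g_i$ is close to a literal of some $x_{\tau(i)}$ with $\tau(i)\in X_i$. Then, with probability at least $0.99$, $\hat u=u_\tau$ throughout step~4. If $M$ is $(\e/3)$-proper then, by averaging, some $g\in C_k$ has $\Pr_\D[g(u_\tau)\ne M(u_\tau)]\le\e/3$. Since $g(x_\tau)\in C$, we get $\Pr_\D[f(u)\ne M(u_\tau)]\ge2\e/3$. Hence step~4 accepts with probability at most $0.01+e^{-8/3}<1/3$.
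\end{proof}

\section{Working with Hidden Examples}\label{secHid}

In Sections~\ref{secHid}--\ref{secMain}, every function in $C$ has a decision tree of size at most $s$, where $s\ge2$, and $k\le s$. Let $V_0$ be the set of trees of size at most $s$ over $k$ variables that compute members of $C_k$. Then $\log|V_0|=O(s\log s)$. Fix a tree $T^*\in V_0$ that computes the target $F$.

The learner keeps a set $V\subseteq V_0$ that contains $T^*$. Its hypothesis $M$ agrees, at every point, with at least $2/3$ of the trees in $V$. By Lemma~\ref{derand}, $M$ has a tree $T_M$ of size at most $2^\sigma$, and we take $\sigma\ge1$. For a sufficiently large constant $c$, put
$$L=\lceil c\log(s/\e)\rceil,\qquad b=100L^2,\qquad m=L^{14},\qquad K=10m^2L.$$
We write {\it whp} for a failure probability of at most $(sL/\e)^{O(1)}e^{-\Omega(L)}$, with absolute implied constants. The analysis uses $(sL/\e)^{O(1)}$ such events. For large $c$ they all hold together with probability at least $0.9$.

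\subsection{Probes}

A {\it probe} is either a single coordinate, or a set $G$ for which the learner knows an explicit point $a$ and has verified by queries that $G\subseteq\Sens_F(a)$. The {\it price} of $Z\subseteq[k]$ is the least total weight of a fractional cover of $Z$ by probes. The price is monotone and subadditive, and it can only drop when probes are added. By linear programming duality, every nonempty $Z$ has a {\it dual distribution} $y$ on $Z$ such that
\begin{equation}\label{dual}
y(S)\le\price(S)/\price(Z)\qquad\mbox{for all } S\subseteq[k].
\end{equation}

\begin{lemma}\label{group}
Given a derived point $v$, a set $Z$ and an explicit point $z$, we can decide whp whether $v$ and $z$ are equal on $Z$, using $O(\price(Z)L^3)$ queries.
\end{lemma}

\begin{proof}
The greedy algorithm covers $Z$ by $O(\price(Z)L)$ probes. A single coordinate is read directly. For any other probe $G$, with point $a$, choose $i$ uniformly from $\{0,\ldots,\lceil\log k\rceil+1\}$. Put each element of $G\cap Z$ in a set $A$ independently with probability $2^{-i}$. Query $F$ at the derived point
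$$a+\sum_{j\in A}(v_j+z_j)e_j.$$
If $v$ and $z$ are equal on $G\cap Z$, the answer is $F(a)$. Otherwise, with probability $\Omega(1/L)$, they differ in exactly one coordinate of $A$, and then the answer is not $F(a)$. Repeat $L^2$ times.
\end{proof}

We say that $M$ is {\it cheap} if $\price(\Sens_M(a))\le K$ for every $a$.

\subsection{Evaluating the Hypothesis}\label{secEval}

\begin{lemma}\label{eval}
If $M$ is cheap then, for any derived point $v$, we can compute $M(v)$ whp with $L^{O(1)}$ queries.
\end{lemma}

\begin{proof}
We walk down $T_M$, sometimes changing $v$, so that $v$ always reaches the current node. From the current node, consider the path to a leaf that always takes the child with more leaves, breaking ties arbitrarily. If the coordinates on this path have price at most $10\sigma K$, let $Z$ be all of them. Otherwise let $Z$ be the shortest prefix whose price exceeds $10\sigma K$. In both cases $\price(Z)\le10\sigma K+1$.

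By binary search and Lemma~\ref{group}, find the first coordinate of $Z$ at which $v$ leaves the path. If there is one, move to the child that $v$ takes there. If there is none and $\price(Z)\le10\sigma K$, output the label of the leaf. In the remaining case, draw $j$ from the dual distribution of $Z$ and replace $v$ by $v+e_j$. The new point leaves the path at $j$, and we move with it.

Every move at least halves the number of leaves below the current node, so there are at most $\sigma$ moves. By~(\ref{dual}), a replacement changes $M(v)$ with probability at most $K/(10\sigma K)$. The output is the value of $M$ at the final point, so it is correct with probability at least $0.8$. Take the majority of $L$ runs.
\end{proof}

\subsection{Exposing a Counterexample}\label{secExp}

\begin{lemma}\label{expose}
Suppose that $M$ is cheap and that $u$ is a hidden counterexample. There is a procedure {\bf Expose} that, whp, finds $V'\subseteq V$ with $T^*\in V'$ and $|V'|\le|V|/3$, and makes $L^{O(1)}\log(|V|/|V'|)$ queries.
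\end{lemma}

\begin{proof}
Let $g=F+M$, so that $g(u)=1$. By Lemma~\ref{eval} we can evaluate $g$ at derived points. A {\it cell} of $T$ is a nonempty intersection of a leaf of $T$ with a leaf of $T_M$. Each tree in $V$ has at most $S=s2^\sigma$ cells, and $g$ is constant on each cell of $T^*$. Let $d=\lceil\log S\rceil+L$.

Start with the list of all pairs $(T,Q)$ where $T\in V$ and $Q$ is a cell of $T$. We will never delete the pair $(T^*,Q^*)$ with $u\in Q^*$. In each round, call a coordinate $j$ {\it popular} if, for some bit $c_j$, at least a $1/(4d)$ fraction of the listed pairs have a cell that fixes coordinate $j$ to $c_j$. Let $N$ be the set of the other coordinates. Draw a uniform $z$, and let $u'=u[N\gets z]$. Let $x$ be the explicit point that is equal to $z$ on $N$ and to $c_j$ at each popular $j$.

\medskip\noindent{\bf Case 1.} $g(u')=0$. Suppose that a cell contains $u[B\gets z]$ for some $B$. Then $z$ agrees with the cell on every coordinate that the cell fixes differently from $u$. By the union bound, except with probability $S2^{-d}$, each such cell of $T^*$ has at most $d$ of these coordinates. Hence, whenever $g(u[B\gets z])=0$, there is $B_0\subseteq B$ with $|B_0|\le d$ such that $g(u[B'\gets z])=0$ for all $B_0\subseteq B'\subseteq B$.

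Start with $B=N$. While $|B|>d$, split $B$ into $d+1$ nearly equal parts, and remove a part whose removal keeps the value $0$. One exists, since some part misses $B_0$. After $O(d^2L)$ evaluations we have $|B|\le d$ and $g(u[B\gets z])\ne g(u)$. So $Q^*$ fixes a coordinate of $B$. Delete the pairs whose cells do not. As no coordinate of $B$ is popular, at most a $2d/(4d)=1/2$ fraction of the list remains.

\medskip\noindent{\bf Case 2.} $g(u')=1$ and $g(x)=0$. A binary search between $u'$ and $x$ finds a popular $j$ with $u_j\ne c_j$. Delete the pairs whose cells fix coordinate $j$ to $c_j$.

\medskip\noindent{\bf Case 3.} $g(u')=g(x)=1$. Stop, and let $V'$ consist of the listed trees $T$ with $T(x)\ne M(x)$.

\medskip
We have $T^*\in V'$ and $|V'|\le|V|/3$. If $t$ rounds precede the last one, then $|V'|\le|V|Se^{-t/(4d)}$. Therefore $t=O(d^2\log(|V|/|V'|))$.
\end{proof}

\section{Making the Hypothesis Cheap}\label{secBuy}

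In this section we give the procedure {\bf Buy}, which is called when $M$ is not cheap. It either returns an explicit counterexample or buys new probes.

\subsection{Packages}

Let $H=\lceil\log s\rceil$. Each purchase has a {\it level} $h\in\{0,\ldots,H\}$ and creates a set of coordinates, called a {\it package} of level $h$. Probes and packages are kept for the whole run.

A set $Z$ {\it absorbs} a set $B$ if $|B\setminus Z|\le L$. A set of exactly $b$ coordinates is {\it $h$-young} if no package of level $h$ absorbs it. A set is {\it $h$-old} if it has no $h$-young subset. A package of level $h$ will always be created as the union of an $(h+1)$-old set and at most $m+1$ probes. We assume that there are fewer than $e^L$ packages. The count in Lemma~\ref{buy} shows that whp this remains true throughout the run.

\begin{lemma}\label{request}
Every package has price at most $mL$. If $M$ is not cheap, then there are a point $a$ and a set $J_0\subseteq\Sens_M(a)$ of size $m$ whose $b$-subsets are all $h$-young, for every $h$.
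\end{lemma}

\begin{proof}
Let $K_{H+1}=m$ and $K_h=(1+1/L)K_{h+1}+m+1$. Then $K_0\le e(H+2)(m+1)\le mL$. We prove, by induction on the time of creation, that a package of level $h$ has price at most $K_h$. It is enough to show that, while this holds, an $h$-old set $Z$ has price at most $(1+1/L)K_h$.

Suppose not, and draw $b$ elements independently from the dual distribution $y$ of $Z$. By~(\ref{dual}), each coordinate has probability at most $1/m$, so the elements are distinct with probability at least $1/2$. Also, the complement of each level-$h$ package has probability at least $1/(L+1)$. The expected number of elements outside the package is thus at least $50L$. By Chernoff's bound, this number is at most $L$ with probability at most $e^{-20L}$. A union bound gives an $h$-young subset of $Z$, a contradiction.

Now suppose that $\price(\Sens_M(a))>K$, and draw $m$ elements from the dual distribution of this set. They are distinct with probability at least $1/2$. Each package has probability at most $mL/K=1/(10m)$, so it contains $b/2$ of the elements with probability at most $10^{-b/2}$. Hence some outcome $J_0$ has size $m$ and meets every package in fewer than $b/2$ elements. Since $b/2>L$, no package absorbs a $b$-subset of $J_0$.
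\end{proof}

\subsection{Configurations and Marked Nodes}

A {\it configuration} is a triple $(x,J,R)$, where $x$ is an explicit point, $R\subseteq[k]$ and $J\subseteq R\cap\Sens_M(x)$. A call of {\bf Buy} starts from $(a,J_0,[k])$. Write $\Delta_J=\{0\}\cup\{e_i:i\in J\}$. A coordinate is {\it visible} if it is in $\Sens_M(x+e)$ for some $e\in\Delta_J$. In particular, the members of $J$ are visible.

The configuration changes by only one operation. To {\it release} $j\in R\setminus J$, we delete $j$ from $R$, replace $x_j$ by a fresh uniform bit, and delete from $J$ the members that are no longer in $\Sens_M(x)$. Releasing an invisible coordinate does not change $J$. To {\it prune}, we release invisible coordinates of $R$ one at a time, until all of $R$ is visible. Neither operation makes queries.

\begin{lemma}\label{few}
Whp, at all times during a call, $|\pi_{T^*}(z)\setminus R|\le L$ for every $z$ that is equal to $x$ outside $R$.
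\end{lemma}

\begin{proof}
Fix a leaf of $T^*$. The probability that $L+1$ coordinates of its path are released, and that the first $L+1$ all receive the values the leaf requires, is at most $2^{-L-1}$. A released coordinate never changes again. Take a union bound over the leaves.
\end{proof}

For each $T\in V_0$ and each level $h$, fix a set of $O(s/2^h)$ {\it marked} nodes as follows. Repeatedly mark a lowest node whose remaining subtree has at least $2^h$ nodes, and cut this subtree off. Then mark the root and all lowest common ancestors of marked nodes. Every connected component of unmarked nodes has fewer than $2^h$ nodes. For $h=0$, all nodes are marked.

For a node $v$, let $P_v$ be the set of coordinates read from the root down to $v$, inclusive. Let $P_T(z)=P_v$, where $v$ is the last marked node on the path of $z$. The rest of this path lies in one unmarked component. Let $N_T(z)$ be the set of coordinates read in that component, or $\emptyset$ if $v$ is a leaf. These sets depend on the level, and $|N_T(z)|<2^h$.

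\begin{lemma}\label{mark}
The set $P_T(z)\cup N_T(z)$ contains $\pi_T(z)$. It also contains $\pi_T(z+e_i)$ for all $i\notin P_T(z)$, with at most one exception.
\end{lemma}

\begin{proof}
The first claim holds by definition. If $i$ is an exception, then the path of $z+e_i$ leaves the path of $z$ at an unmarked node and later meets a marked node. If there were two exceptions, the higher of the two branching nodes would be the lowest common ancestor of two marked nodes. It would then be marked.
\end{proof}

Given a configuration, we call $T\in V_0$ a {\it suspect} at level $h$ if $P_T(z)$ is $h$-old for every $z$ that is equal to $x$ outside $R$. A purchase will make progress when $T^*$ is not a suspect. Let $\delta=1/(100mb)$. A distribution $\mu$ on trees {\it imitates} $M$ if $\Pr_{T\sim\mu}[T(z)\ne M(z)]\le\delta$ for every $z$.

\subsection{Descending One Level}

If no distribution on suspects imitates $M$, a few queries will allow us to rule out the suspects. The following key lemma shows that otherwise we can pass to a smaller purchase.

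\begin{lemma}\label{descend}
Let $h\ge1$, and let $(x,J,R)$ be a pruned configuration with $J\subseteq J_0$. Suppose that a distribution $\mu$ on level-$h$ suspects imitates $M$. By releasing coordinates we can reach, whp and without queries, a pruned configuration $(x',J',R')$ and a set $X$ such that
$$|J'|\ge|J|-\frac{m}{2L},\qquad |X|\le m2^h,\qquad R'\setminus X\mbox{ is $h$-old}.$$
\end{lemma}

\begin{proof}
Start with $X=J$. We work in phases. Let ${\cal Y}$ be the family of $h$-young subsets of $R\setminus X$ at the start of a phase. The phase will reduce the number of such subsets to at most $\frac34|{\cal Y}|$. As $|{\cal Y}|\le k^b$, none remain after $O(bL)$ phases.

If some set of fewer than $2^h$ coordinates meets at least a quarter of the members of ${\cal Y}$, add it to $X$ and end the phase.

Otherwise, let $y$ be the distribution of a uniform element of a uniform member of ${\cal Y}$. It stays fixed during the phase. Call $j\in R\setminus J$ {\it mild} if $|J\setminus\Sens_M(x+e_j)|\le b$. In step $t$ of the phase, let $U_t$ be the set of mild coordinates, and draw $j$ from $y$. If $j\in U_t$, release it and prune. End the phase when $R$ contains at most $3/4$ of the members of ${\cal Y}$. We show that whp this happens within $109b^3L$ steps; if it does not, the procedure fails.

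Consider the configuration at the start of step $t$, and a tree $T$ in the support of $\mu$. Write $P=P_T(x)$ and $N=N_T(x)$. The point $x$ has changed only inside the initial $R$, so $P$ is $h$-old. Every $b$-subset of $J$ is $h$-young, so $|P\cap J|<b$. By Lemma~\ref{mark}, at most $b$ members $i\in J$ have $\pi_T(x+e_i)\not\subseteq P\cup N$. Call them {\it exceptional}, and define
$$A_t(T)=U_t\cap\bigcup_{i\ {\rm exceptional}}\pi_T(x+e_i).$$
We first prove that
\begin{equation}\label{large}
\E_{T\sim\mu}[y(A_t(T))]\ge\frac1{3b}.
\end{equation}
Draw $T\sim\mu$ and a uniform $B\in{\cal Y}$ independently. With probability at least $3/4-1/4-(m+1)(b+1)\delta\ge1/3$, the following all hold: $B\subseteq R$; $B\cap N=\emptyset$; and $T=M$ at the points $x+e$ and $x+e+e_j$, for all $e\in\Delta_J$ and $j\in B$. Suppose that they do.

Since $B$ is young and $P$ is old, there is $j\in B\setminus(P\cup N)$. The tree $T$ does not read $j$ on $x$, or on $x+e_i$ for any non-exceptional $i\in J$. So flipping $j$ does not change $M$ at these points, and $j$ is mild. But $j$ is visible. It is therefore sensitive for $M$, and hence for $T$, at $x+e_i$ for some exceptional $i$. Thus $B$ meets $A_t(T)$, which proves~(\ref{large}).

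Next we show that the sets $A_t(T)$ have small overlaps. Fix a leaf whose path reads the coordinates $\pi$, and call it {\it alive} while it is consistent with $x$ outside $R$. If it is alive before step $t$, it dies in that step with probability at least $y(\pi\cap U_t)/2$. So the indicator that it is alive before step $t$, multiplied by $\exp(\frac12\sum_{t'<t}y(\pi\cap U_{t'}))$, is a supermartingale. Except with probability $e^{-L/2}$, it follows that
\begin{equation}\label{small}
\sum_{t'<t}y(\pi\cap U_{t'})\le L\quad\mbox{whenever the leaf is alive before step $t$}.
\end{equation}
By the union bound and Markov's inequality, whp~(\ref{small}) holds for all leaves of all trees outside a set of $\mu$-measure $1/(6b)$.

Suppose that the phase runs for $\ell$ steps, and let $T$ satisfy~(\ref{small}). Since $J\subseteq R$, the leaf of $x+e_i$ is alive for every $i\in J$. So $A_t(T)$ is contained in the paths of at most $b$ live leaves. Let $n_j$ be the number of steps $t$ with $j\in A_t(T)$. Then
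$$\Big(\sum_t y(A_t(T))\Big)^2\le\E_{j\sim y}[n_j^2]\le\ell+2\sum_t\sum_{t'<t}y(A_t(T)\cap U_{t'})\le3\ell bL.$$
Averaging over $T$ and using~(\ref{large}), we get $\ell/(3b)\le\ell/(6b)+\sqrt{3\ell bL}$. Hence $\ell\le108b^3L$, as claimed.

Each step removes at most $b$ members from $J$. All phases together remove $O(b^5L^2)=O(L^{12})$ members, which is at most $m/(2L)$. Finally, $|X|\le m+O(bL)2^h\le m2^h$.
\end{proof}

\subsection{Buying Probes}

To {\it check} a coordinate $j\in R$, we query $F$ at $x+e$ and $x+e+e_j$ for all $e\in\Delta_J$. In a pruned configuration, the check either finds a counterexample or shows that $j\in\Sens_F(x+e)$ for some $e$. The {\it weight} of an $h$-young set $B$ is $2^{t}$, where $t$ is the number of earlier level-$h$ purchases whose set $R$ absorbed $B$. The procedure is in Figure~\ref{figBuy}.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
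{\bf Buy}$(M)$\\
{\it Input}: A hypothesis $M$ that is not cheap.\\
{\it Output}: An explicit counterexample, or new probes and a new package.
\begin{enumerate}
\item Take $a$ and $J_0$ from Lemma~\ref{request}, and prune $(a,J_0,[k])$. Set $h=H$ and $X=[k]$.
\item While some distribution on level-$h$ suspects imitates $M$: replace the configuration and $X$ by those of Lemma~\ref{descend}, and set $h\gets h-1$.
\item Take a distribution $\nu$ on points under which every level-$h$ suspect differs from $M$ with probability at least $\delta$. Query $F$ at $L/\delta$ points drawn from $\nu$. If one is a counterexample, return it.
\item Let ${\cal A}$ be the family of $h$-young sets that $R$ absorbs. If ${\cal A}\ne\emptyset$, draw $L$ members with probability proportional to weight, and check their elements in $R\cap X$. If a counterexample is found, return it.
\item ({\it Purchase.}) Check all of $R\cap X$. For each $e\in\Delta_J$, record the probe $R\cap X\cap\Sens_F(x+e)$. Record the union of these probes and $R\setminus X$ as a package of level $h$.
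\end{enumerate}
\end{minipage}}
\caption{The procedure that buys probes.}
\label{figBuy}
\end{figure}

\begin{lemma}\label{buy}
Whp, each call of {\bf Buy} either returns an explicit counterexample after $L^{O(1)}$ queries or makes a purchase. Whp, all the calls that make purchases use $sL^{O(1)}$ queries in total, however $M$ changes between the calls.
\end{lemma}

\begin{proof}
Throughout step~2, the configuration is pruned, $|J|\ge m/2$, $|X|\le m2^{h+1}$, and $R\setminus X$ is $(h+1)$-old. The loop stops at $h=0$ at the latest. Indeed, if a distribution on level-$0$ suspects imitated $M$, then some suspect $T$ would agree with $M$ at $x+e$ for all $e\in\Delta_J$. This would give $J\subseteq\pi_T(x)=P_T(x)$, and $P_T(x)$ would not be $0$-old.

When the loop stops, the minimax theorem gives the distribution $\nu$ of step~3. (If there are no suspects, any $\nu$ will do.) Steps~3 and~4 make $L^{O(1)}$ queries, and step~5 makes $O(m^22^h)$. The package has the form promised earlier. It remains to count the purchases of level $h$.

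We first show that whp the total weight of the $h$-young sets never increases. Call $B\in{\cal A}$ {\it faulty} if checking its elements in $R\cap X$ would find a counterexample. If the faulty sets carry more than half the weight of ${\cal A}$, then step~4 returns with probability at least $1-2^{-L}$. So whp they carry at most half the weight when a purchase is made. If $B\in{\cal A}$ is not faulty, the new package contains $B\cap R$, and $B$ stops being young. The weight of a faulty set at most doubles, and sets outside ${\cal A}$ keep their weights. This proves the claim. In particular, every $h$-young set has weight at most $k^b$.

If $T^*$ is a suspect then whp step~3 returns. So, at a purchase, whp there is a point $z$, equal to $x$ outside $R$, such that $P_{T^*}(z)=P_v$ is not $h$-old. Charge the purchase to the marked node $v$. By Lemma~\ref{few}, $|P_v\setminus R|\le L$, so $R$ absorbs every subset of $P_v$.

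Suppose that $v$ is charged $t$ times at level $h$. Just before the last charge, $P_v$ contains an $h$-young set. This set was absorbed by $R$ at each of the earlier charges, so $2^{t-1}\le k^b$ and $t=O(bL)$. There are $O(s/2^h)$ marked nodes, and hence $O(bLs/2^h)$ purchases of level $h$. Summing their costs over the levels gives $sL^{O(1)}$. The number of packages is $O(bLs)<e^L$.
\end{proof}

\section{The Tester}\label{secMain}

The tester is that of Lemma~\ref{reduce}, with the learner in Figure~\ref{figLearn}.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
{\bf LearnTree}$(s,\e)$\\
Start with $V=V_0$, with no packages, and with the single coordinates as the only probes.
\begin{enumerate}
\item While there is a point $x$ at which each of the values $0$ and $1$ is taken by more than an $\e/3$ fraction of $V$: query $F(x)$ and delete the trees that disagree. Then let $M$ be the majority of $V$.
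\item If $M$ is not cheap, call {\bf Buy}$(M)$. If it returns a counterexample, delete the trees that agree with $M$ there. After the call, go to step~1.
\item Draw $\lceil L/\e\rceil$ hidden examples, and compare $F$ with $M$ on them using Lemma~\ref{eval}. If there is no counterexample, output $M$. Otherwise apply {\bf Expose} to one, set $V\gets V'$, and go to step~1.
\end{enumerate}
\end{minipage}}
\caption{Learning a decision tree from hidden examples.}
\label{figLearn}
\end{figure}

\begin{theorem}\label{main}
Let $C$ be closed under variable permutations and zero projections, and suppose that every function in $C$ has a decision tree of size at most $s$. For every $0<\e<1$, there is a two-sided adaptive distribution-free $\e$-tester for $C$ that makes $\tilde O(s/\e)$ queries.
\end{theorem}

\begin{proof}
Assume that all the whp events hold. Then $T^*$ is never deleted from $V$.

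Each query in step~1 multiplies $|V|$ by at most $1-\e/3$, so there are $O((\log|V_0|)/\e)$ such queries. Each counterexample in step~2 or~3 divides $|V|$ by at least $3$, so there are at most $\log|V_0|$ of them. By Lemma~\ref{buy}, step~2 costs $sL^{O(1)}$ in total. The comparisons in step~3 cost $L^{O(1)}/\e$ in each of at most $\log|V_0|+1$ executions. By Lemma~\ref{expose}, the costs of {\bf Expose} telescope to $L^{O(1)}\log|V_0|$. The total is $(s/\e)L^{O(1)}$.

By step~1 the output is $(\e/3)$-proper. A hypothesis with error more than $\e/100$ passes step~3 with probability at most $e^{-L/100}$. The result follows from Lemma~\ref{reduce} with $\kappa=s$.
\end{proof}

\section{Results for Specific Classes}

The parameters defined in each subsection below are local to it.

\subsection{Testing Size-$s$ Decision Tree}

Theorem~\ref{main} improves the bound $\tilde O(s^2/\e)$ of~\cite{Bsh} to $\tilde O(s/\e)$. For constant $\e$, Blais, Ferreira Pinto and Harms~\cite{BFH} proved lower bounds of $\tilde\Omega(s)$ for testers that use only examples, and for testers that must accept every function at distance zero from the class. They note that the bound then known for ordinary testers with queries was $\Omega(\log s)$. We adapt their reduction to such testers.

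\begin{theorem}\label{treeLB}
There is a constant $c$ such that the following holds for $\e\le1/40$, $s\ge c\log(1/\e)$ and $n\ge c\log(s/\e)$. Every distribution-free $\e$-tester for size-$s$ Decision Tree makes
$$\Omega\left(\frac{s}{\e\log s\,\log(s/\e)}\right)$$
queries.
\end{theorem}

\begin{proof}
Let $\ell=\lceil c'\log(s/\e)\rceil$ and $N=\lfloor12(s-1)/\ell\rfloor$, where $c'$ is a large constant and $c$ is much larger. Let $p$ be a distribution on $[N]$ as in Lemma~\ref{support}. Only the first $\ell$ variables will matter, and the others are $0$ in all examples. Choose $z^1,\ldots,z^N\in\{0,1\}^\ell$ uniformly. With probability at least $0.99$, any two agree in at most $0.6\ell$ coordinates.

Let $f$ be the indicator of $\{z^i:p_i>0\}$. With probability $1-40\e$, the distribution $\D$ outputs the zero string. Otherwise it draws $i$ from $p$ and outputs, with equal probability, either $z^i$ or $z^i+e_j$ for a uniform $j\in[\ell]$.

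If $p$ has support at most $N/12$, then $f$ has a tree of size at most $1+\ell N/12\le s$.

Suppose that the support is at least $11N/12$. Let $T$ be any tree of size at most $s$; we may assume that it reads only the first $\ell$ variables. Call $i$ {\it good} if $T(z^i)=1$ and $|\pi_T(z^i)|\ge0.9\ell$. The paths of two of the points share at most their first $0.6\ell+1$ internal nodes. So each good path has at least $\ell/4$ internal nodes of its own, and at most $4(s-1)/\ell\le5N/12$ indices are good. For every other $i$ in the support, $T$ errs at $z^i$ or at a tenth of its neighbors. Hence
$$\Pr_\D[T\ne f]\ge40\e\cdot\frac N2\cdot\frac1N\cdot\frac1{20}=\e.$$

Consider a tester with success probability $0.9$ that makes $q\le s/\e$ queries. Simulate it using samples from $p$, and answer a query by $1$ exactly when it is a point $z^i$ whose index has already been drawn. The other points are independent of the simulation so far. So some answer is wrong with probability at most $qN2^{-\ell}\le0.01$. With probability at least $0.9$, the simulation uses at most $400\e q$ samples. Lemma~\ref{support} now gives $\e q=\Omega(N/\log N)$.
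\end{proof}

\subsection{Testing Length-$k$ Decision List and $s$-Term Monotone $r$-DNF}

The bounds in~\cite{Bsh} for these classes are $\tilde O(k^2/\e)$ and $\tilde O(rs^2/\e)$.

\begin{theorem}
There are distribution-free $\e$-testers for Length-$k$ Decision List and for $s$-Term Monotone $r$-DNF that make $\tilde O(k/\e)$ and $\tilde O(rs/\e)$ queries, respectively.
\end{theorem}

\begin{proof}
A decision list of length $k$ is a tree of size at most $k+1$, so Theorem~\ref{main} applies.

For the second class we use Lemma~\ref{reduce} with $\kappa=rs$. Draw $t=\lceil1000s/\e\rceil$ hidden examples. For each $u$ with $F(u)=1$, start with $A=\emptyset$. While $F(0[A\gets u])=0$, find by binary search the least $j$ with $F(0[A\cup[j]\gets u])=1$, and add it to $A$. This finds a minterm of $F$ that $u$ satisfies, with $O(r\log\kappa)$ queries. Output the disjunction of the minterms found, which is in the class.

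There are at most $s$ minterms. If a random example yields the $i$th with probability $p_i$, then the expected error is at most $\sum_ip_i(1-p_i)^t\le s/t$. By Markov's inequality, the error is at most $\e/100$ with probability at least $0.9$.
\end{proof}

\subsection{Testing Size-$s$ Branching Program}

This class has testers with $\tilde O(s/\e)$ queries in the uniform model and $\tilde O(s^2/\e)$ queries in the distribution-free model~\cite{Bsh}. We prove that the quadratic gap is necessary.

\begin{theorem}\label{bpLB}
If $n$ is sufficiently large in terms of $s$, then every distribution-free $(1/3)$-tester for size-$s$ Branching Program makes $\Omega(s^2/\log^4s)$ queries.
\end{theorem}

For small constants $c_1,c_2>0$, put
$$p=\left\lfloor\frac{c_1s}{\log s}\right\rfloor,\qquad d=\lceil3\log p\rceil,\qquad t=\left\lfloor\frac p{40\log p}\right\rfloor,\qquad q=\left\lfloor\frac{c_2p^2}{\log^2p}\right\rfloor.$$
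For $z=(\alpha,\beta)\in F_2^p\times F_2^p$, let $\Phi(z)=(1,\alpha,\beta,\alpha\wedge\beta)\in F_2^{3p+1}$, where $\wedge$ is taken coordinatewise. For a key $w=(w_1,\ldots,w_d)$ with $w_l\in F_2^{3p+1}$, define
$$g_{w,l}(z)=\sum_{i=1}^{p-l}\alpha_i\beta_{i+l}+\langle w_l,\Phi(z)\rangle.$$
Let $\varphi_w(z)=1$ exactly when $g_{w,l}(z)=0$ for all $l\in[d]$. Each $g_{w,l}$ is a sum of $O(p)$ monomials of degree at most two. So $\varphi_w$ has a branching program of size $O(pd)\le s$.

We define two experiments. In YES, $\varphi=\varphi_w$ for a uniform key $w$. In NO, the values of $\varphi:F_2^{2p}\to\{0,1\}$ are independent, and each is $1$ with probability $2^{-d}$. In both, $Z=(z^1,\ldots,z^q)$ consists of independent uniform points $z^j=(\alpha^j,\beta^j)$ of $\varphi^{-1}(1)$. We ignore the negligible event that this set is empty. A {\it rectangle} is a set of values of $Z$ of the form $\{(\alpha^j)_j\in A,\ (\beta^j)_j\in B\}$. Let $U$ be the uniform distribution on all values of $Z$.

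\begin{lemma}\label{rect}
Let ${\cal R}$ be a union of at most $2^{pt/4}$ disjoint rectangles. The following hold in both experiments.
\begin{enumerate}
\item $\Pr[Z\in{\cal R}]=U({\cal R})\pm2^{-\Omega(p)}$.
\item Suppose that each rectangle is assigned a point $z^0$, and that $z^0\notin\{z^1,\ldots,z^q\}$ throughout that rectangle. Then $\Pr[Z\in{\cal R}\mbox{ and }\varphi(z^0)=1]\le2^{-d}+2^{-\Omega(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider NO. With probability $1-2^{-\Omega(p)}$, the density of $\varphi$ is $(1\pm2^{-p/2})2^{-d}$ and the $z^j$ are distinct. Each such outcome has, up to a factor $1\pm2^{-\Omega(p)}$, the same probability in the following experiment: draw $Z$ from $U$, set $\varphi=1$ on $Z$, and choose the other values independently. Both claims are immediate in that experiment.

Consider YES. For $\Lambda\subseteq[d]$, let $\chi_{w,\Lambda}=(-1)^{\sum_{l\in\Lambda}g_{w,l}}$, so that $2^d\varphi_w=\sum_\Lambda\chi_{w,\Lambda}$. If $\Lambda\ne\emptyset$, the bilinear part of $\sum_{l\in\Lambda}g_{w,l}$ has rank at least $p-d$, because its outermost nonzero diagonal consists of ones. We use Lindsey's lemma (see~\cite{CG}): if $Q$ is a bilinear form of rank $r$ and $|\psi|,|\psi'|\le1$, then $|\E[\psi(\alpha)\psi'(\beta)(-1)^{Q(\alpha,\beta)}]|\le2^{-r/2}$. Put $\rho=2^{-(p-d)/2}$. Then $\E[2^d\varphi_w]=1\pm2^d\rho$. So, given $w$, the density of $Z$ relative to $U$ is
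$$(1\pm2^{-\Omega(p)})\prod_{j=1}^q\ \sum_{\Lambda_j\subseteq[d]}\chi_{w,\Lambda_j}(z^j).$$
For the second claim we also expand $\varphi_w(z^0)=2^{-d}\sum_{\Lambda_0}\chi_{w,\Lambda_0}(z^0)$. For the first we take $\Lambda_0=\emptyset$. In both cases it is enough to show, for each fixed $\Lambda_0$, that the terms
$$\E_w\E_{Z\sim U}\Big[1_{\cal R}(Z)\prod_{j=0}^q\chi_{w,\Lambda_j}(z^j)\Big]$$
in which not all of $\Lambda_0,\ldots,\Lambda_q$ are empty have total absolute value $2^{-\Omega(p)}$. The {\it order} of a term is the number of $j\ge1$ with $\Lambda_j\ne\emptyset$. There are at most $(q2^d)^i\le(2p^5)^i$ terms of order $i$.

For a term of order $i>t$, fix $w$ and one rectangle. Then $z^0$ is constant, and the bilinear form has rank at least $i(p-d)$. So all these terms contribute at most
$$2^{pt/4}\sum_{i>t}(2p^5\rho)^i\le2^{pt/4}\cdot2^{-pt/3}.$$

For a term of order at most $t$, fix $Z\in{\cal R}$ and an index $l$ that belongs to some $\Lambda_j$. Let $I=\{j\ge1:l\in\Lambda_j\}$. The average over $w_l$ vanishes unless $\sum_{j\in I}\Phi(z^j)$ is equal to $\Phi(z^0)$ when $l\in\Lambda_0$, or to $0$ when $l\notin\Lambda_0$. This is impossible if $|I|\le1$, since $\Phi$ is injective and nonzero, and $z^0$ is not one of the $z^j$. If $|I|\ge2$, it implies
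$$\sum_{j\in I}\alpha^j\wedge\beta^j=\Big(\sum_{j\in I}\alpha^j\Big)\wedge\Big(\sum_{j\in I}\beta^j\Big).$$
In each of the $p$ coordinates, the two sides differ by a nonzero bilinear form, which is $1$ with probability at least $1/4$. The coordinates are independent under $U$, so the term has absolute value at most $(3/4)^p$. There are at most $p^{6t}\le2^{p/5}$ such terms, and their total is $2^{-\Omega(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bpLB}]
Split $[n]$ into $2p$ nearly equal blocks, and choose $\tau(i)$ uniformly in the $i$th block. Let $f(x)=\varphi(x_\tau)$. Let $\D$ be the equal mixture of the uniform distributions on $\{0,1\}^n$ and on $f^{-1}(1)$. In YES, $f$ is in the class.

In NO, $f$ is $(1/3)$-far from the class with probability $1-o(1)$. Indeed, under $\D$ the other variables are independent of $x_\tau$. By fixing them, it is enough to consider the $2^{O(s\log s)}$ programs over $x_\tau$. By Chernoff's bound, except with probability $\exp(-\Omega(2^{2p-d}))$, the acceptance probabilities of a fixed program on $F_2^{2p}$ and on $\varphi^{-1}(1)$ differ by at most $0.1$. Its error under $\D$ is then at least $0.45-o(1)$. Take a union bound.

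Suppose that a tester makes at most $q$ queries. We simulate it by a protocol in which Alice holds $(\alpha^j)_j$ and Bob holds $(\beta^j)_j$. Public coins supply the coins of the tester, the type of each example, and the uniform examples. They also supply a uniform $q\times n$ matrix $Y$, whose rows serve as the examples from $f^{-1}(1)$. The player who holds the $i$th coordinate of the points chooses $\tau(i)$ privately and uniformly among the columns of $Y$ in block $i$ that are equal to $(z^1_i,\ldots,z^q_i)$, and arbitrarily if there is none.

As $n\to\infty$, with probability $1-o(1)$ every pattern occupies a $(1+o(1))2^{-q}$ fraction of each block. So, given $Z$, the distribution of $(Y,\tau)$ is within $o(1)$ in total variation of the correct one, in which $\tau$ is uniform, its columns contain $Z$, and the other columns are uniform.

When the tester queries $x$, write $x_\tau=(\alpha,\beta)$. Alice knows $\alpha$ and Bob knows $\beta$. Alice sends the least $j$ with $\alpha^j=\alpha$, if there is one, and Bob says whether $\beta^j=\beta$. They answer $1$ if both match, and $0$ otherwise. The protocol uses $O(q\log q)$ bits, which is at most $pt/8$ when $c_2$ is small. Fixing all the coins and applying the first part of Lemma~\ref{rect}, we see that its acceptance probabilities in YES and NO differ by $o(1)$.

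It remains to show that the answers are correct. An answer $1$ always is. The $\alpha^j$ are distinct except with probability $2^{-\Omega(p)}$, because $\varphi$ has density about $2^{-d}$. When they are distinct, an answer $0$ is wrong only if $x_\tau$ is not one of the $z^j$ and $\varphi(x_\tau)=1$.

To bound this event for the $i$th query, stop the protocol there. Let the players announce $z^0=(\alpha,\beta)$ and the sets $\{j:\alpha^j=\alpha\}$ and $\{j:\beta^j=\beta\}$. The total is at most $pt/4$ bits. Fix the coins, and apply the second part of Lemma~\ref{rect} to the transcripts in which the two sets are disjoint. The event has probability at most $2^{-d}+2^{-\Omega(p)}$, and the sum over the $q$ queries is $o(1)$.

So the acceptance probabilities of the tester in YES and NO differ by $o(1)$, a contradiction. Since $q=\Theta(s^2/\log^4s)$, the theorem follows.
\end{proof}

\end{document}
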